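# A short proof of global well-posedness for gravity Stokes interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gancedo, Granero-Belinchón and Salguero proved that a periodic $C^{1+\gamma}$ interface between two infinitely deep Stokes fluids exists for all time, whatever its size and whichever fluid is heavier. We give a short, self-contained proof. A geometric series gives an integrable kernel for the velocity, and one contraction in a weighted supremum norm gives the solution on an arbitrary time interval. The proof uses no explicit Stokeslet, no singular integral theory, and no local existence theorem for the interface.

## 1. Introduction

### The problem

We work on $\mathbb R^2$, and *periodic* means $2\pi$-periodic in $x_1$. We write $(a,b)^\perp=(-b,a)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Matrices carry the operator norm, $[\,\cdot\,]_\gamma$ is the Hölder seminorm, and
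$$\|f\|_{1+\gamma}=\|f\|_\infty+\|\nabla f\|_\infty+[\nabla f]_\gamma .$$

An *interface* is a $C^1$ curve $z:\mathbb R\to\mathbb R^2$ with $z(\alpha+2\pi)=z(\alpha)+2\pi e_1$ that satisfies the arc-chord condition
$$\kappa(z):=\inf_{\alpha\ne\beta}\frac{|z(\alpha)-z(\beta)|}{|\alpha-\beta|}>0 .$$
Equivalently, the curve has no self-intersections and $z'=\partial_\alpha z$ never vanishes. As usual, $z\in C^{1+\gamma}(\mathbb T)$ refers to the periodic function $z(\alpha)-\alpha e_1$.

The curve $\Gamma=z(\mathbb R)$ separates the plane into an upper region $\Omega^+$ and a lower region $\Omega^-$. Given constants $\rho^+\ne\rho^-$, let $\rho_z=\rho^\pm$ in $\Omega^\pm$. The two-phase gravity Stokes problem is
$$\Delta u=\nabla p+\rho^\pm e_2,\qquad \operatorname{div}u=0\qquad\text{in }\Omega^\pm(t),\tag{1a}$$
$$[\![u]\!]=0,\qquad [\![(\nabla u+\nabla u^T-pI)n]\!]=0\qquad\text{on }\Gamma(t),\tag{1b}$$
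$$u,\ p\ \text{ periodic},\qquad u\to0\ \text{ as }|x_2|\to\infty,\tag{1c}$$
$$\partial_tz=u(t,z),\qquad z(0)=z_0 .\tag{1d}$$

A *solution* is a path of interfaces $z(t)$, continuous in $C^1$, together with $u,p$ satisfying (1) pointwise. At each time, $u$ and $p$ are smooth in each phase, and $u,\nabla u,p$ extend continuously to $\Gamma(t)$ from each side.

In [1, 2] the condition at infinity is implicit, because $u$ is defined through the periodic Stokeslet. Proposition 7 checks that (1c) selects the same velocity.

**Theorem 1.** *Let $0<\gamma<1$, and let $z_0\in C^{1+\gamma}(\mathbb T)$ be an interface. For every $T>0$, problem (1) has a solution with*
$$z\in C([0,T];C^{1+\gamma}(\mathbb T)).$$
*With $L=C_\gamma|\rho^+-\rho^-|$, where $C_\gamma$ depends only on $\gamma$, it satisfies $\|u(t)\|_{1+\gamma}\le L$ and*
$$\kappa(z(t))\ge e^{-Lt}\kappa(z_0),\qquad \|z'(t)\|_\infty\le e^{Lt}\|z_0'\|_\infty,\tag{2}$$
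$$[z'(t)]_\gamma\le e^{2Lt}\big([z_0']_\gamma+\|z_0'\|_\infty^{1+\gamma}\big).\tag{3}$$

This contains the main theorem of [2]. Sections 2 and 3 are its complete proof. Section 4, which is not needed for it, adds uniqueness, continuous dependence and the contour equation.

### Previous results

Global results in other geometries are due to Antontsev, Meirmanov and Yurinsky [4] (bounded domains), Leblond [5] (bounded domains and strips of finite height), Grayer [6] (bounded patches in the plane), and Lazar, Xue and Yang [7] (higher regularity of patches). For integrable densities in $\mathbb R^3$, see Mecherbet and Sueur [8] and the references there.

In problem (1) the depth is infinite and the density does not decay. Gancedo, Granero-Belinchón and Salguero computed the periodic Stokeslet and proved local existence and uniqueness in [1]. In [2] they proved the a priori estimates that make the solution global. I know of no other proof for this problem.

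Comparisons below refer to the February 2024 version of [2]. The version cited in [3] also states uniqueness and propagation of $C^{k+\gamma}$ regularity. The case $k\ge2$ is not treated here.

### What is new

The contribution is the proof. It replaces every step of [1, 2] except the last.

| Task | In [1, 2] | Here |
|---|---|---|
| Solve the Stokes system | Green function of the bilaplacian on the cylinder; Stokeslet summed in closed form | Sum of dilates of one Schwartz function |
| Handle the infinite depth | Asymptotic cancellation in the Stokeslet; control of the height of the interface | Low frequencies only change the pressure |
| Bound $u$ in $C^{1+\gamma}$ | Calderón–Zygmund, Gagliardo–Nirenberg and Morrey inequalities | A geometric series |
| Construct the solution | Local theory for the contour equation in Hölder spaces, then continuation | One contraction on all of $[0,T]$ |
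| Control the curve | Grönwall's inequality | Grönwall's inequality |

Two observations make this possible.

1. The part of a periodic density at frequencies $|\xi|<1$ depends only on $x_2$, so it moves no fluid. It is therefore enough to invert $\Delta^2$ at high frequencies, where scaling gives every estimate.
2. Divergence-free fields form a convex set, so two incompressible flows are joined by a path of incompressible flows. Along that path, the contraction estimate needs only that the gradient of the kernel is integrable.

The ingredients have a history. Dyadic decomposition is the standard Littlewood–Paley device, used for Stokes-transport equations by Cobb [9]. Stratified densities are absorbed into the pressure in [2]. Iteration through the flow map is classical [10], and nonlocal transport with $BV$ kernels is studied in [11]. Interpolating between two transports while keeping the density bounded is in the spirit of Loeper [12]. The exponential weight is Bielecki's [13].

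No result of these papers is used. We need only textbook facts: basic Fourier analysis, Weyl's lemma, the Arzelà–Ascoli and Banach fixed point theorems, and the theory of ordinary differential equations with a $C^1$ vector field.

## 2. Two lemmas

All convolutions in Sections 2 and 3 are on $\mathbb R^2$.

**Lemma 2.** *There is a kernel $K\in W^{1,1}(\mathbb R^2;\mathbb R^2)$ such that, for every bounded periodic $\rho$, the field $u=K*\rho$ has the following properties.*

*(a) $\|u\|_{1+\gamma}\le C_\gamma\|\rho\|_\infty$ for every $\gamma\in(0,1)$.*

*(b) $\Delta u=\nabla p+\rho e_2$ and $\operatorname{div}u=0$ in distributions on $\mathbb R^2$, for a continuous periodic $p$.*

*(c) If $\rho$ depends only on $x_2$ outside a strip $\{|x_2|\le R\}$, then $u\to0$ as $|x_2|\to\infty$.*

*Proof.* Fix a real Schwartz function $\eta$ with $\hat\eta=1$ near $0$ and $\hat\eta=0$ for $|\xi|\ge1$. Put $\eta_j(x)=4^j\eta(2^jx)$, so that $\eta_j\to\delta$. The Fourier transform of $\eta_1-\eta_0$ vanishes near $0$, so $\eta_1-\eta_0=\Delta^2k$ for a real Schwartz function $k$. Put $E_j(x)=4^{-j}k(2^jx)$. By scaling,
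$$\Delta^2E_j=\eta_{j+1}-\eta_j,\qquad \|\nabla^mE_j\|_{L^1}=2^{(m-4)j}\|\nabla^mk\|_{L^1}.\tag{4}$$
Hence $E=\sum_{j\ge0}E_j$ converges in $W^{3,1}$, and $\Delta^2E=\delta-\eta$. Define
$$K=\nabla^\perp\partial_1E\in W^{1,1},\qquad \phi=E*\rho .$$
Then
$$u=\nabla^\perp\partial_1\phi=e_2\,\Delta\phi-\nabla\partial_2\phi .\tag{5}$$

(a) By (4) and the elementary inequality $[f]_\gamma\le2\|f\|_\infty^{1-\gamma}\|\nabla f\|_\infty^\gamma$,
$$\|E_j*\rho\|_{C^{3+\gamma}}\le C\,2^{-(1-\gamma)j}\|\rho\|_\infty .$$
Summing over $j$ bounds $\phi$ in $C^{3+\gamma}$, and (5) gives (a).

(b) We have $\Delta^2\phi=\rho-r$, where $r=\eta*\rho$. Let $\rho_n(x_2)$ be the $n$-th Fourier coefficient of $\rho$ in $x_1$. The $n$-th coefficient of $r$ is
$$\int_{\mathbb R}\Big(\int_{\mathbb R}\eta(y)e^{-iny_1}\,dy_1\Big)\rho_n(x_2-y_2)\,dy_2 .$$
For $n\ne0$ the inner integral vanishes, because $\hat\eta(n,\cdot)\equiv0$. Thus $r=r(x_2)$. By (5), $\operatorname{div}u=0$ and
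$$\Delta u=(\rho-r)e_2-\nabla\partial_2\Delta\phi=\rho e_2+\nabla p,\qquad p:=-\partial_2\Delta\phi-\int_0^{x_2}r(s)\,ds .$$
This $p$ is continuous and periodic.

(c) By (5), a density that depends only on $x_2$ produces no velocity. We may therefore discard the part of $\rho$ outside the strip, and
$$|u(x)|\le\|\rho\|_\infty\int_{|y_2-x_2|\le R}|K(y)|\,dy\longrightarrow0 .\qquad\blacksquare$$

We enlarge $C_\gamma$ so that $C_\gamma\ge\|\nabla K\|_{L^1}$.

**Lemma 3.** *Let $Y_\theta$, $0\le\theta\le1$, be area-preserving homeomorphisms of $\mathbb R^2$ with $\|Y_\theta-Y_{\theta'}\|_\infty\le\ell|\theta-\theta'|$. Then, for every bounded $\rho$,*
$$\|K*(\rho\circ Y_1^{-1})-K*(\rho\circ Y_0^{-1})\|_\infty\le \ell\,\|\nabla K\|_{L^1}\|\rho\|_\infty .$$

*Proof.* For $f\in C_c^\infty(\mathbb R^2;\mathbb R^2)$, the chain rule and preservation of area give
$$\int|f(Y_1(a))-f(Y_0(a))|\,da\le\ell\int_0^1\!\!\int|\nabla f(Y_\theta(a))|\,da\,d\theta=\ell\,\|\nabla f\|_{L^1}.$$
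Composition with $Y_\theta$ is an isometry of $L^1$, so the inequality extends by density to $f\in W^{1,1}$. Apply it to $f=K(x-\cdot)$, and note that
$$K*(\rho\circ Y_\theta^{-1})(x)=\int K(x-Y_\theta(a))\,\rho(a)\,da .\qquad\blacksquare$$

## 3. Proof of Theorem 1

### The velocity

Let $\rho_0\ne0$ be any bounded periodic function, and put $L=C_\gamma\|\rho_0\|_\infty$. Let $\mathcal V$ be the set of continuous periodic fields $v:[0,T]\times\mathbb R^2\to\mathbb R^2$ such that
$$\operatorname{div}v(t)=0,\qquad\|v(t)\|_{1+\gamma}\le L\qquad\text{for all }t .$$
Give it the metric
$$d(v,w)=\sup_{0\le t\le T}e^{-3Lt}\|v(t)-w(t)\|_\infty .$$
The set $\mathcal V$ is nonempty and convex. It is complete because, by Arzelà–Ascoli, both constraints pass to uniform limits.

For $v\in\mathcal V$, the gradient $\nabla v$ is a uniform limit of difference quotients, so it is continuous in $(t,x)$. The flow defined by
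$$\partial_tX^v_t=v(t,X_t^v),\qquad X_0^v=\mathrm{id},$$
therefore consists of $C^1$ diffeomorphisms. They preserve area and commute with translation by $2\pi e_1$. By Grönwall's inequality,
$$\|X^v_t-X^w_t\|_\infty\le\int_0^te^{L(t-s)}\|v(s)-w(s)\|_\infty\,ds\le\frac{e^{3Lt}}{2L}\,d(v,w).\tag{6}$$

**Proposition 4.** *The map*
$$(\Phi v)(t)=K*\big(\rho_0\circ(X^v_t)^{-1}\big)$$
*sends $\mathcal V$ into itself and satisfies $d(\Phi v,\Phi w)\le\frac12d(v,w)$. It therefore has a unique fixed point.*

*Proof.* The transported density is periodic and has the same $L^\infty$ norm as $\rho_0$. By Lemma 2, $\Phi v(t)$ is periodic and divergence free, and $\|\Phi v(t)\|_{1+\gamma}\le L$. Lemma 3, with $Y_\theta=X^v_{s+\theta(t-s)}$ and $\ell=L|t-s|$, gives
$$\|\Phi v(t)-\Phi v(s)\|_\infty\le L^2|t-s| .$$
Thus $\Phi v\in\mathcal V$.

Given $v,w\in\mathcal V$ and a time $t$, take $Y_\theta=X_t^{(1-\theta)v+\theta w}$. By (6), Lemma 3 applies with $\ell=e^{3Lt}d(v,w)/(2L)$. It gives
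$$\|\Phi v(t)-\Phi w(t)\|_\infty\le L\ell=\tfrac12e^{3Lt}d(v,w).\qquad\blacksquare$$

### The interface

Adding a constant $c$ to both densities only changes the pressure by $-cx_2$. We may therefore assume $\rho^+=0$. Take $\rho_0=\rho_{z_0}$, so that $L=C_\gamma|\rho^+-\rho^-|$. Let $u$ be the fixed point of $\Phi$, and define
$$z(t,\alpha)=X^u_t(z_0(\alpha)).$$
Then (1d) holds. Since $u(t)$ is $L$-Lipschitz,
$$e^{-Lt}|z_0(\alpha)-z_0(\beta)|\le|z(t,\alpha)-z(t,\beta)|\le e^{Lt}|z_0(\alpha)-z_0(\beta)| .$$
This proves (2), and shows that $z(t)$ is an interface.

The tangent vector solves the linear equation
$$\partial_tz'=\nabla u(t,z)\,z' .\tag{7}$$
Put $D(t)=z'(t,\alpha)-z'(t,\beta)$. By (7) and (2),
$$\begin{aligned}|\partial_tD|&\le L|D|+L\,|z(t,\alpha)-z(t,\beta)|^\gamma\,|z'(t,\beta)|\\&\le L|D|+Le^{2Lt}\|z_0'\|_\infty^{1+\gamma}|\alpha-\beta|^\gamma .\end{aligned}$$
Grönwall's inequality gives (3). The right side of (7) is therefore bounded in $C^\gamma$ on $[0,T]$, and $|\partial_tz|\le L$. Integrating in time shows that $t\mapsto z(t)$ is Lipschitz, hence continuous, with values in $C^{1+\gamma}(\mathbb T)$.

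### The equations

The homeomorphism $X_t^u$ maps $\Gamma(0)$ onto $\Gamma(t)$ and moves points by at most $Lt$. It therefore maps $\Omega^\pm(0)$ onto $\Omega^\pm(t)$, and the identity $u=\Phi u$ reads
$$u(t)=K*\rho_{z(t)} .$$
Let $p(t)$ be the pressure from Lemma 2(b). Inside each phase, $\Delta p=0$ and $\Delta u=\nabla p+\rho^\pm e_2$. By Weyl's lemma $u$ and $p$ are smooth there, so (1a) holds pointwise. The jump conditions (1b) hold because $u$, $\nabla u$ and $p$ are continuous on the whole plane. Lemma 2(c) gives (1c). This proves Theorem 1. $\blacksquare$

## 4. Complements

We use two simple facts.

**(A)** If interfaces $z^n$ converge uniformly to an interface $z$, then $\rho_{z^n}\to\rho_z$ at every point off $\Gamma$. Indeed, such a point is joined to a point far above or far below all the curves by a compact path that avoids $\Gamma$. This path avoids $\Gamma^n$ for large $n$.

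**(B)** If a continuous field $w$ of polynomial growth satisfies $\Delta w=\nabla q$ and $\operatorname{div}w=0$ in distributions on $\mathbb R^2$, then $w$ is a polynomial. Indeed, $\Delta q=0$, so $\Delta^2w=0$ and $\hat w$ is supported at the origin.

**Proposition 5 (uniqueness).** *Every solution $(\tilde z,\tilde u,\tilde p)$ of (1) on $[0,T]$ has $\tilde z=z$ and $\tilde u=u$.*

*Proof.* By (1b) and the divergence theorem, (1a) holds in distributions on all of $\mathbb R^2$, with density $\rho_{\tilde z(t)}$. By (B), $\tilde u(t)-K*\rho_{\tilde z(t)}$ is a polynomial. It tends to $0$ as $|x_2|\to\infty$, so it vanishes.

By (A) and dominated convergence, $\tilde u$ is continuous in $t$. Hence $\tilde u\in\mathcal V$ by Lemma 2(a). Now (1d) gives $\tilde z(t)=X_t^{\tilde u}\circ z_0$, so $\rho_{\tilde z(t)}=\rho_0\circ(X_t^{\tilde u})^{-1}$. Thus $\tilde u=\Phi\tilde u$, and Proposition 4 applies. $\blacksquare$

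**Proposition 6 (continuous dependence).** *If interfaces $z_0^n$ converge to the interface $z_0$ in $C^{1+\gamma}$, then the solutions converge in $C([0,T];C^{1+\gamma})$.*

*Proof.* Let $\Phi_n$ be the map of Proposition 4 for the datum $z_0^n$, and let $u^n$ be its fixed point. The initial densities agree outside a fixed strip. By (A), they differ on a set whose area per period tends to $0$. The flow $X^u_t$ preserves this area, and the periodization of $|K|$ is integrable on $\mathbb T\times\mathbb R$. By the contraction estimate and absolute continuity of the integral,
$$d(u^n,u)\le2\,d(\Phi_nu,\Phi u)\longrightarrow0 .$$
Grönwall's inequality then gives $z^n\to z$ uniformly.

Fix $\gamma'\in(\gamma,1)$. By Lemma 2(a), the fields $u^n(t)$ are bounded in $C^{1+\gamma'}$, so $\nabla u^n\to\nabla u$ uniformly by interpolation. The coefficients $\nabla u^n(t,z^n)$ in (7) thus converge uniformly and are bounded in $C^{\gamma'}$. Hence they converge in $C^\gamma$, uniformly in $t$. Grönwall's inequality for (7) in the algebra $C^\gamma$ finishes the proof. $\blacksquare$

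Finally, we check that our solution solves the contour equation derived in [1]. The periodic Stokeslet is
$$S(y)=\frac{\log\big(2(\cosh y_2-\cos y_1)\big)}{8\pi}\,I-\frac{y_2}{8\pi(\cosh y_2-\cos y_1)}\begin{pmatrix}-\sinh y_2&\sin y_1\\ \sin y_1&\sinh y_2\end{pmatrix}.$$

**Proposition 7 (contour equation).** *For every interface $z$ and every $x\in\mathbb R^2$,*
$$K*\rho_z(x)=(\rho^--\rho^+)\int_{\mathbb T}S(x-z(\beta))\,z'(\beta)^\perp z_2(\beta)\,d\beta .\tag{8}$$
*In particular, taking $x=z(t,\alpha)$ turns (1d) into the contour equation of [1, 2].*

*Proof.* The function
$$G(y)=\frac1{4\pi}\log\big(2(\cosh y_2-\cos y_1)\big)=\frac{|y_2|}{4\pi}+\frac1{2\pi}\log\big|1-e^{iy_1-|y_2|}\big|$$
is the classical fundamental solution of $\Delta$ on $\mathbb T\times\mathbb R$. Its mean in $y_1$ is $|y_2|/4\pi$. The columns of $S$ are
$$Se_1=-\tfrac12\nabla^\perp(y_2G),\qquad Se_2=Ge_2-\tfrac12\nabla(y_2G).$$
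Since $\Delta(y_2G)=2\partial_2G$, they satisfy
$$\operatorname{div}(Se_i)=0,\qquad \Delta(Se_i)=\delta e_i-\nabla\partial_iG .$$
Their means in $y_1$ are $\frac{|y_2|}{4\pi}e_1$ and $0$ respectively.

Let $v$ be the right side of (8). Since $z'^\perp$ points into $\Omega^+$, the field $v$ is the convolution on $\mathbb T\times\mathbb R$ of $S$ with the compactly supported measure
$$-x_2\nabla\rho_z=\rho_ze_2-\nabla(x_2\rho_z).$$
Hence $\operatorname{div}v=0$, and $\Delta v-\rho_ze_2$ is a gradient. The field $v$ grows at most linearly. It is continuous, because the singularity of $S$ is logarithmic and $\kappa(z)>0$.

By (B), $v-K*\rho_z$ is a polynomial. It is periodic, so it equals its mean in $x_1$. The mean of $K*\rho_z$ is zero by (5). The mean of $v$ is a constant multiple of
$$e_1\int_{\mathbb T}|x_2-z_2(\beta)|\,z_2(\beta)\,z_2'(\beta)\,d\beta .$$
This is zero, because the integrand is the derivative of a periodic function of $\beta$. $\blacksquare$
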